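\documentclass{article}
\usepackage[a4paper,total={6in,10in}]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\hd}{\hat\partial}
\newcommand{\Ud}{U\!\cdot\!\partial}

\title{Cubic higher-spin interactions from boundary scalar and fermion vector models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the complete cubic vertex in AdS$_{D+1}$, for every $D\ge3$, dual to the singlet sector of $N$ free Dirac fermions with flavour. It couples gauge fields of all spins, mixed-symmetry gauge fields, massive forms and scalars, and it is a single Dirac trace of three ambient field strengths. We prove that it reproduces every single-trace three-point function, and that it is invariant under the on-shell gauge transformations of all the fields. For free scalars the same argument gives the vertex of Sleight and Taronna. In both models, the Exact Renormalisation Group (ERG) evolution of the transverse modes is mapped to this action through cubic order, with one arbitrary smooth regulator for all spins. This extends the Yang-Mills construction of Dharanipragada and Sathiapalan \cite{DS} to all spins, all dimensions and fermionic matter.
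\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence the radial coordinate plays the part of a renormalisation scale, so one may try to build the bulk action from the boundary RG. Free vector models are the simplest place to try. Their duals are higher-spin theories, called type A for scalars and type B for fermions \cite{KP,SS}.

Sathiapalan and Sonoda showed how to rewrite the evolution operator of an ERG equation as a functional integral in AdS \cite{SaSo}. The method was extended to free gauge fields in \cite{DDS} and to the graviton-scalar coupling in \cite{DS0}. In \cite{DS}, Dharanipragada and Sathiapalan applied it to the $SU(2)$ current of a three-dimensional scalar model and found Yang-Mills theory with an $F^3$ term. Their calculation replaces the regulator inside the loop integral, and it uses the classical solution to trade factors of $|p|$ for radial derivatives. They ask for the extension to gravity and all higher spins, with control of the gauge symmetry.

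For type A the cubic vertex to be aimed at is known. Sleight and Taronna obtained it by matching three-point functions \cite{ST}, and its gauge invariance was established in \cite{ST,LN}. Less is known about type B, which for $D>3$ contains mixed-symmetry gauge fields and massive forms. There are formally consistent field equations \cite{GS} and a bilocal construction \cite{Solberg}. In AdS$_4$, where the extra fields are absent, the $0$-$0$-$s$ couplings \cite{Sk1} and the light-front cubic couplings \cite{Sk2} are known. Cubic vertices of mixed-symmetry fields have been studied from gauge invariance alone \cite{BSZ,Lopez}. The recent work beyond cubic order \cite{KN,ShSk} also concerns AdS$_4$. To our knowledge, the local cubic couplings of type B have not been determined in general dimension.

We obtain three results.
\begin{enumerate}
\item The vertex \eqref{typeB} reproduces all three-point functions of single-trace primaries of the fermion model at separated points, for every $D\geq3$.
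\item This vertex is gauge invariant for every massless field, including those of mixed symmetry. As in \cite{ST,Lopez,JT}, this means that its variation is a total derivative for on-shell transverse traceless fields and parameters.
\item In both models, an off-shell change of variables maps the ERG action of the transverse modes to the AdS action through cubic order. The regulator is arbitrary and is never changed.
\end{enumerate}
We treat scalars and fermions together. The scalar vertex that comes out is that of \cite{ST} and is not new.

\subsection{The prescription}
The steps are as follows.
\begin{enumerate}
\item Couple a source to every single-trace primary, and integrate out the fundamental modes below the scale $1/z$. The flow in $z$ defines a $(D+1)$-dimensional action.
\item Change variables, so that this action becomes a local AdS action plus a surface term.
\item Show that the surface term is a contact term. For this we write each current as a differential operator on a null plane of the ambient space. The Wick loop and the Witten diagram then become the same Schwinger integral.
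\item Derive gauge invariance from the free equations of the other two legs of the vertex.
\end{enumerate}
The change of Schwinger variables in step 3 goes back to Gopakumar \cite{Gop}. Step 4 uses ambient integration by parts in the manner of \cite{JT}. A Clifford-algebra description of the free type B fields appears in \cite{GS}.

\section{The action}

The boundary field $\phi$ is either a complex scalar with action $\int\partial\bar\phi\cdot\partial\phi$, or a Dirac fermion with action $\int\bar\phi\slashed\partial\phi$ and $N_\gamma=2^{\lfloor D/2\rfloor}$ components. It has $N$ colours and any number of flavours. Its propagator is
\begin{equation}
G(x)=\frac{\Gamma(\delta)}{4\pi^{D/2}(x^2)^{\delta}}\times
\begin{cases}1,&\delta=\frac D2-1\quad\text{(scalar)},\\ 2\slashed x,&\delta=\frac D2\quad\text{(fermion)}.\end{cases}
\label{prop}
\end{equation}
The model of \cite{DS} is the scalar model with $D=3$, two flavours and an $\mathfrak{su}(2)$-valued source.

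Let $e,\eta_2,\dots,\eta_m$ be mutually orthogonal null polarisations, and let $(x)_n$ be the rising factorial. The $U(N)$-singlet primaries are the flavour matrices
\begin{equation}
J=\frac1{\cN_n}\sum_{j=0}^n(-1)^j\binom nj(\delta+j)_{n-j}(\delta+n-j)_j\,
(e\cdot\partial)^j\bar\phi\;\omega\;(e\cdot\partial)^{n-j}\phi,
\qquad \cN_n=(2\delta+n-1)_n .
\label{J}
\end{equation}
For scalars, $\omega=1$ and the spin is $s=n$. For fermions the possibilities are these \cite{Vas,Dolan}.
\begin{itemize}
\item $\omega=\slashed e\slashed\eta_2\cdots\slashed\eta_m$ with $1\le m\le D/2$ and $s=n+1$. The Young diagram is a hook with row length $s$ and column height $m$.
\item $\omega=1$ and $m=n=0$. This is $\bar\phi\phi$, to which we give the label $s=1$.
\item For even $D$ and $m<D/2$, the axial partners $\omega\to\omega\gamma_*$.
\end{itemize}
With these labels every operator has dimension $\Delta=D-2+s$. We set $\nu=\Delta-D/2$. In the fermion model, the operators with $s=1$ and $m\neq1$ are dual to scalars and massive forms. All others are dual to gauge fields.

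Ambient vectors are $V=(V^+,V^-,v)$, with $V^2=v^2-V^+V^-$. Bulk points, boundary points and polarisations are represented by
\begin{equation}
X=\tfrac1z(1,z^2+x^2,x),\qquad P=(1,x^2,x),\qquad Z(e)=(0,2x\cdot e,e).
\end{equation}
We abbreviate $Z(e)$ to $Z$. On the null plane $y=\lambda P+\mu Z$, define $\phi(y)=\lambda^{-\delta}\phi(x+\mu e/\lambda)$. Expanding by the binomial theorem shows that \eqref{J} is
\begin{equation}
J=\frac1{\cN_n}\,\cD^n\,\bar\phi(y')\,\omega\,\phi(y)\Big|_{y=y'=P},
\qquad \cD=\partial_\lambda\partial_{\mu'}-\partial_\mu\partial_{\lambda'} .
\label{transvectant}
\end{equation}
More generally, for functions $f_1,f_2$ of weights $\delta_1,\delta_2$, Vandermonde's identity gives
\begin{equation}
\cD^n f_1(y')f_2(y)\big|_{y=y'=P}=(\delta_1+\delta_2+n-1)_n\,f_1\,(e\cdot\partial)^nf_2+e\cdot\partial(\cdots).
\label{vander}
\end{equation}
A divergence-free source therefore couples simply to $\bar\phi\,\omega\,(e\cdot\partial)^n\phi$.

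\section{ERG equation for the currents}

Let $\chi$ denote all the sources, and write their coupling as $\int\chi J=\int\bar\phi\hat\chi\phi$. The low-energy propagator is $G_z(k)=\varrho(z^2k^2)G(k)$. Here $\varrho$ is any smooth function with $\varrho(0)=1$ that decays exponentially, together with its derivatives. As $z\to0$, $G_z(x)\to G(x)$ with all derivatives, uniformly on compact sets away from $x=0$.

Integrating out the low-energy modes gives
\begin{equation}
W_z[\chi]=\pm N\Tr\log(1+G_z\hat\chi),
\end{equation}
with the upper sign for scalars. We expand in $\chi$ and drop the tadpole. At generic momenta $W_z\to0$ as $z\to\infty$.

Let $\sigma$ be the auxiliary field standing for the currents, with weight $\psi_z[\sigma]=\int D\chi\,e^{i\sigma\cdot\chi-W_z[\chi]}$. Differentiating gives the flipped ERG equation of \cite{DS0,DS}, here for all spins:
\begin{equation}
\partial_z\psi_z=-(\partial_zW_z)\Big[-i\frac{\delta}{\delta\sigma}\Big]\psi_z .
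\end{equation}
Its evolution operator, from $z=\infty$ to $z=\eps$, has the first-order action
\begin{equation}
S_{\rm ERG}=\int_\eps^\infty dz\,\big(i\sigma\cdot\partial_z\chi-(\partial_zW_z)[\chi]\big),\qquad\chi(\eps)=A .
\label{SERG}
\end{equation}
Indeed, the $\sigma$ integral sets $\chi=A$ and leaves $e^{-W_\eps[A]}$.

\section{Holographic action}

We now write the local action to which \eqref{SERG} will be mapped.

\subsection{The bulk fields}

The field dual to $J$ is a flavour matrix $\Phi(X,U,\Theta)$. It has degree $n$ in a commuting vector $U$. In the fermion model it also has degree $m$ in an anticommuting vector $\Theta$. Write $\partial=\partial_X$ and $Q=\partial_U$. For any vector $v$, write $\hat v=v\cdot\Theta$ and $\iota_v=v\cdot\partial_\Theta$. The free equations in transverse traceless gauge are \cite{Metsaev,AG}
\begin{equation}
\begin{gathered}
X\cdot\partial\,\Phi=-\Delta\Phi,\qquad
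\partial^2\Phi=\partial\cdot Q\,\Phi=Q^2\Phi=X\cdot Q\,\Phi=0,\\
\iota_X\Phi=\iota_\partial\Phi=\iota_Q\Phi=0,\qquad \hat Q\Phi=0 .
\end{gathered}
\label{onshell}
\end{equation}
The last equation is the Young condition.

In the fermion model, define the ambient curl $F=\hd\Phi$. We turn it into a matrix $\slashed F$ by replacing products of $\Theta$'s with antisymmetrised products of the ambient Dirac matrices
\begin{equation}
\slashed V=\begin{pmatrix}\slashed v&-V^-\\ V^+&-\slashed v\end{pmatrix}.
\label{gamma}
\end{equation}
For an axial partner, multiply $\slashed F$ on the right by ${\rm diag}(\gamma_*,-\gamma_*)$, which anticommutes with \eqref{gamma}.

Left multiplication by $\slashed v$ acts on forms as $\hat v+\iota_v$. Right multiplication acts as $\pm(\hat v-\iota_v)$, with a sign that depends only on the form degree. By \eqref{onshell}, $F$ is annihilated by $\hd,\iota_\partial,\hat Q$ and $\iota_Q$. Hence
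\begin{equation}
\slashed\partial\slashed F=\slashed F\overleftarrow{\slashed\partial}=\slashed Q\slashed F=\slashed F\overleftarrow{\slashed Q}=0 .
\label{dirac}
\end{equation}

Let $\Psi$ stand for $\Phi$ in the scalar model and for $\slashed F$ in the fermion model. In both cases $\Psi$ is annihilated by $\partial^2$, $\partial\cdot Q$ and $Q^2$. Its twist $\tau=-(X\cdot\partial+U\cdot Q)$ equals $2\delta$ for every field.

We normalise the fields through their boundary-to-bulk propagators. These are $\Phi=K$ for scalars and $F=2\Omega K$ for fermions, where
\begin{equation}
\begin{gathered}
K=\frac{\Gamma(2\delta+2n)}{4\pi^{D/2}\cN_n}\,\frac{(2\cC)^n}{(-2P\cdot X)^{2\delta+2n}},\qquad
\cC=(P\cdot U)(Z\cdot X)-(Z\cdot U)(P\cdot X),\\
\Omega=\hat P\,\hat Z\,\hat Z(\eta_2)\cdots\hat Z(\eta_m)\qquad(\Omega=\hat P\text{ for }m=0).
\end{gathered}
\label{K}
\end{equation}
The vectors in $\Omega$ are null and mutually orthogonal. So $\Omega K$ is annihilated by $\hd,\iota_\partial,\hat Q,\iota_Q$ and $X\cdot Q$. It follows that $\Phi=\iota_XF/(m-\Delta)$ solves \eqref{onshell}, and Cartan's formula gives $\hd\Phi=F$.

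\subsection{The vertex}

For three functions $H_i(X,U)$ that are homogeneous in $X$ and in $U$, define
\begin{equation}
\vev{H_1H_2H_3}=\frac1{\Gamma(w)}\int_{\rm AdS}dX\;e^{Y}\tr\prod_{i=1}^3H_i(X_i,U_i)\Big|_{X_i=X,\;U_i=0},
\qquad Y=\sum_{i=1}^3Q_i\cdot\partial_{i+1}.
\label{bracket}
\end{equation}
Labels are cyclic, and the trace is over flavour and Dirac indices. The number $w$ is fixed by requiring the integrand to have degree $-(2w+D)$ in $X$. Only one term of $e^Y$ contributes, so the expression is local.

The cubic action is a sum over ordered triples of fields:
\begin{equation}
S_3=\frac{2N}{3\pi^{D/2}}\sum\vev{\Psi_1\Psi_2\Psi_3},\qquad w=3\delta-\tfrac D2+\sum_i n_i=D-3+s_1+s_2+s_3 .
\label{S3}
\end{equation}
For scalars this is the vertex of \cite{ST}. For fermions it is our main result:
\begin{equation}
\boxed{\;S_3=\frac{2N}{3\pi^{D/2}}\sum\frac1{\Gamma(D-3+s_1+s_2+s_3)}\int_{\rm AdS}dX\,
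\prod_{i=1}^3\frac{(Q_i\cdot\partial_{i+1})^{s_i-1}}{(s_i-1)!}\;\tr\big(\slashed F_1\slashed F_2\slashed F_3\big)\;}
\label{typeB}
\end{equation}

\subsection{The kinetic term}

Write $\Phi=z^{D-\Delta}a$, where $a$ has only boundary components, taken in an orthonormal frame, and is traceless and divergence-free. We call these the transverse modes. For a divergence-free source $A$, the propagator \eqref{K} gives the solution
\begin{equation}
a=h(p,z)A(p),\qquad h=\tfrac12(pz/2)^\nu K_\nu(pz),
\label{h}
\end{equation}
as shown in appendix \ref{app:kin}. The quadratic action is
\begin{equation}
S_2=\sum\frac c2\int dz\,z^{1-2\nu}\int_p\big[(a',a')+p^2(a,a)\big],
\label{S2}
\end{equation}
where a prime denotes $\partial_z$, and
\begin{equation}
c=(-1)^n\,n!\,\frac{N\,\Gamma(\nu+1)}{\pi^{D/2}\,\Gamma(2\nu+2)}\times
\begin{cases}2^{n-1}&\text{(scalar)},\\2^{n+1}(\Delta-m)&\text{(fermion)}.\end{cases}
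\label{c}
\end{equation}
The pairing $(\,,)$ is the flavour trace times $(e_1\cdot e_2)^n$. For fermions it has the further factor $\varsigma\tr(\omega_1\omega_2)$, where the sign $\varsigma$ is defined by $\slashed p\,\omega=\varsigma\,\omega\slashed p$. Since $c\propto N$, the canonically normalised couplings are of order $1/\sqrt N$.

\section{Mapping to AdS}

\subsection{The field redefinition}
\label{sec:redef}

In this subsection we keep the transverse modes with $\nu>0$. The restriction on $\nu$ excludes only $\bar\phi\phi$ in the scalar model with $D=3,4$, which needs different boundary conditions. We work perturbatively at generic momenta. Bulk fields are bounded at large $z$ by a polynomial times $e^{-pz}$.

First, put $i\tilde\sigma=i\sigma+\delta W_z/\delta\chi$. The chain rule turns \eqref{SERG} into
\begin{equation}
S_{\rm ERG}=W_\eps[A]+\int_\eps^\infty dz\;i\tilde\sigma\cdot\chi' .
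\end{equation}

Second, let $M=c\,z^{1-2\nu}h^2$ and $\beta(z)=\int_\eps^zdz'/M$. Put $\chi=b_0-i\beta\tilde\sigma$, so that $b_0(\eps)=A$. Then
\begin{equation}
i\tilde\sigma\cdot\chi'=i\tilde\sigma\cdot b_0'+\frac{\tilde\sigma^2}{2M}+\tfrac12\partial_z(\beta\tilde\sigma^2).
\end{equation}
The total derivative vanishes at $z=\eps$. It also vanishes at infinity, since $\tilde\sigma$ falls off like $Mb_0'$. The Gaussian integral over $\tilde\sigma$ gives
\begin{equation}
S_{\rm ERG}=W_\eps[A]+\int_\eps^\infty dz\,\tfrac12M\,b_0'^{\,2}.
\label{step2}
\end{equation}

Third, write $a=hb$ with $b(\eps)=A$, and integrate $S_2$ and $S_3$ over $z>\eps$. Since $h$ solves the free equation,
\begin{equation}
S_2[hb]=S_2[hA]+\int_\eps^\infty dz\,\tfrac12Mb'^2 .
\end{equation}
Let $T_z[b]$ be the value of $S_3[hb]$ on the region beyond $z$, for constant $b$. The terms of $S_3[hb]$ with no derivative on $b$ are then
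\[
-\int_\eps^\infty dz\,(\partial_zT_z)[b]=T_\eps[A]+\int_\eps^\infty dz\;b'\cdot\frac{\delta T_z}{\delta b}.
\]
Every other term contains a derivative of $b$, and can be integrated by parts until it contains $b'$. Thus
\begin{equation}
S_3[hb]=S_3[hA]+\int_\eps^\infty dz\;b'\cdot R[b]+\Sigma_\eps .
\end{equation}
Here $R$ is quadratic in $b$. The surface term $\Sigma_\eps$ contains a derivative of $b$, so it vanishes on the linear solution. Finally, substitute in \eqref{step2}
\begin{equation}
b_0=b+\int_\eps^zdz'\,R[b]/M .
\label{volterra}
\end{equation}
This keeps the source fixed. It also keeps the fall-off: for momenta $p,q,r$ the integrand is a polynomial times $e^{(p-q-r)z'}$ at large $z'$, and $p\le q+r$.

We have obtained, without using any equation of motion,
\begin{equation}
\boxed{\;S_{\rm ERG}=S_2[a]+S_3[a]+B_\eps-\Sigma_\eps+O(a^4),\qquad B_\eps=W_\eps[A]-S_2[hA]-S_3[hA].\;}
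\label{map}
\end{equation}
These three steps could be carried out with any vertex. What singles out \eqref{S3} is that $B_\eps$ is a \emph{contact term}. By this we mean that its quadratic and cubic parts tend to zero as $\eps\to0$, when evaluated on smooth sources with pairwise disjoint compact supports. The quadratic part is treated in appendix \ref{app:kin}. We now turn to the cubic part.

\subsection{The cubic term}
\label{sec:cubic}

Here the sources are arbitrary and need not be divergence-free. At separated points the cubic part of $W_\eps$ tends to $\frac N3\int\tr(A_1A_2A_3)L_{123}$, where $L_{123}$ is the ordered Wick loop. We shall show that, for the propagators \eqref{K} at three distinct boundary points and with flavour factors removed,
\begin{equation}
\boxed{\;\lim_{\eps\to0}\frac2{\pi^{D/2}}\vev{\Psi_1\Psi_2\Psi_3}_{z>\eps}=L_{123}\;}
\label{match}
\end{equation}
whenever $w>0$. This covers every triple of fields in the fermion model. In the scalar model it omits only three spin-zero fields in $D=3$, where the coupling is known to vanish \cite{SS,ST}.

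\paragraph{The loop.}
For scalars, \eqref{prop} and \eqref{transvectant} give $L_{123}=\Lambda_\delta$, with
\begin{equation}
\Lambda_\delta=\prod_i\frac{\cD_i^{n_i}}{4\pi^{D/2}\cN_{n_i}}\;\prod_i\frac{\Gamma(\delta)}{(-2y_i\cdot y'_{i+1})^{\delta}}\;\Bigg|_{y_i=y_i'=P_i}.
\label{Lambda}
\end{equation}
For fermions the derivatives in $J$ never act on the numerators $\slashed x$, because $\slashed e\,\omega=\omega\slashed e=0$ whenever $n>0$. Including the sign of the fermion loop,
\[
L_{123}=-8\tr(\omega_1\slashed x_{12}\,\omega_2\slashed x_{23}\,\omega_3\slashed x_{31})\,\Lambda_\delta .
\]
To write this covariantly, factorise $\slashed P=\zeta\tilde\zeta$, with $\zeta=\binom{\slashed x}{1}$ and $\tilde\zeta=(1,-\slashed x)$. From \eqref{gamma},
\[
\tilde\zeta\slashed Z(e)=\slashed e\,\tilde\zeta,\qquad
\tilde\zeta\,{\rm diag}(\gamma_*,-\gamma_*)=\gamma_*\tilde\zeta,\qquad
\tilde\zeta(x_1)\zeta(x_2)=-\slashed x_{12}.
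\]
Hence $\slashed\Omega=\zeta\omega\tilde\zeta$, and
\begin{equation}
L_{123}=8\tr(\slashed\Omega_1\slashed\Omega_2\slashed\Omega_3)\,\Lambda_\delta .
\end{equation}
The matrices $2\slashed\Omega_i$ do not depend on $X$ or $U$, so they factor out of the Witten diagram in the same way. In both models it therefore suffices to prove that $\vev{K_1K_2K_3}_{z>\eps}\to\frac12\pi^{D/2}\Lambda_\delta$.

\paragraph{The Witten diagram.}
The operator that defines the current also generates its propagator:
\begin{equation}
K=\frac{4^{-\delta}}{4\pi^{D/2}\cN_n}\int_0^\infty dt\,t^{2\delta-1}\,\cD^n\,e^{p\cdot X+q\cdot U}\Big|_{y=y'=P},
\qquad p=t\,y',\quad q=\tfrac t2(y-y').
\label{planewave}
\end{equation}
To check this, note that each $\cD$ brings down the factor $t^2\cC/2$.

On three such plane waves, $e^Y$ gives $\exp(\sum_i q_i\cdot p_{i+1})\,e^{p\cdot X}$, where now $p=p_1+p_2+p_3$. Appendix \ref{app:radial} shows that, under the $t$ integrals,
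\begin{equation}
\frac1{\Gamma(w)}\int_{z>\eps}dX\,e^{p\cdot X}\;\longrightarrow\;\pi^{D/2}\,\vartheta(\eps p^+)\,e^{p^2/4},
\qquad\vartheta(u)=\frac{\Gamma(w,u^2/4)}{\Gamma(w)},
\label{radial}
\end{equation}
where $\Gamma(w,\cdot)$ is the upper incomplete Gamma function. Each $p_i$ is null. So the total exponent is
\begin{equation}
\sum_iq_i\cdot p_{i+1}+\frac{p^2}4=\sum_i\big(q_i+\tfrac12p_i\big)\cdot p_{i+1}=\frac12\sum_it_it_{i+1}\;y_i\cdot y'_{i+1}.
\end{equation}
This has one term for each line of the loop. Put $\alpha_i=t_it_{i+1}/4$, so that $\prod dt_i\,t_i^{2\delta-1}=\frac124^{3\delta}\prod d\alpha_i\,\alpha_i^{\delta-1}$. Then
\begin{equation}
\vev{K_1K_2K_3}_{z>\eps}=\frac{\pi^{D/2}}2\int\prod_id\alpha_i\,\alpha_i^{\delta-1}\prod_i\frac{\cD_i^{n_i}}{4\pi^{D/2}\cN_{n_i}}
\Big[\vartheta\Big(\eps\sum_it_i\lambda_i'\Big)\,e^{2\sum_i\alpha_iy_i\cdot y'_{i+1}}\Big]_{y_i=y_i'=P_i}.
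\end{equation}

The functions $u^k\vartheta^{(k)}(u)$ are bounded. As $u\to0$ they tend to $1$ for $k=0$, and to $0$ for $k>0$. The integrand is therefore dominated by $\prod\alpha_i^{\delta-1}e^{-\alpha_ix_{i,i+1}^2}$ times a polynomial in the $\alpha_i$. So we may replace $\vartheta$ by $1$ in the limit, uniformly on compact sets of separated points. The $\alpha$ integrals then give \eqref{Lambda}.

This proves \eqref{match}. With \eqref{h}, it also proves that the cubic part of $B_\eps$ is a contact term.

\section{Gauge invariance}

Fix two on-shell fields $\Psi_2,\Psi_3$, and abbreviate $\vev{H}=\vev{H\Psi_2\Psi_3}$. We extend this additively to sums of terms of different degrees, each with its own $w$. The symbol $\simeq$ means equality up to AdS divergences of local expressions.

\subsection{Identities of the vertex}

Inside \eqref{bracket}, an operator that stands to the left of all others may be replaced according to
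\begin{equation}
U_i\to\partial_{i+1},\qquad X_i\to Q_{i-1}+\tfrac12(\partial_1+\partial_2+\partial_3).
\label{rules}
\end{equation}
The first rule follows from $e^YU_i=(U_i+\partial_{i+1})e^Y$. For the second, $e^YX_i=(X_i+Q_{i-1})e^Y$, and it remains to remove the common point $X$. If $\mathcal W^A$ is an ambient vector such that $X\cdot\mathcal W$ has degree $-(2w+D)$, then on the hyperboloid
\[
\partial\cdot\mathcal W=\nabla\cdot\mathcal W_{\rm tangent}+2w\,X\cdot\mathcal W .
\]
The two expressions $X\cdot\mathcal W$ and $\partial\cdot\mathcal W$ carry the weights $1/\Gamma(w)$ and $1/\Gamma(w+1)$. Hence $X\to\frac12\sum\partial_i$. The Gamma function in the coupling is exactly what makes this rule independent of the spins.

Let $V=X-\frac12(\partial+U)$, acting on the first leg. By \eqref{rules}, $U\to\partial_2$ and $V\to Q_3+\frac12\partial_3$. The free equations of legs 2 and 3 then give, for any $H$,
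\begin{equation}
\vev{U^2H}\simeq0,\qquad\vev{V^2H}\simeq0 .
\label{id1}
\end{equation}
In the fermion model, \eqref{dirac} gives the stronger identities
\begin{equation}
\vev{H\slashed U}\simeq0,\qquad\vev{\slashed VH}\simeq0 .
\label{id2}
\end{equation}

Legs 2 and 3 have equal twist. So $X_2\cdot\partial_2+U_2\cdot Q_2-X_3\cdot\partial_3-U_3\cdot Q_3$ annihilates the product of fields. The rules turn this operator into
\[
Q_1\cdot\partial_2-Q_3\cdot\partial_1+\tfrac12\partial_1\cdot(\partial_2-\partial_3).
\]
They turn the following operator on the first leg into the same expression. Therefore
\begin{equation}
\big\langle\big(\Ud+U\cdot Q-X\cdot\partial+\tfrac12\partial^2\big)H\big\rangle\simeq0 .
\label{id3}
\end{equation}
Expand $V^2$, and subtract $\frac14U^2$ and half of the operator in \eqref{id3}. For $H$ of twist $\tau$ this leaves
\begin{equation}
\big\langle\big(X^2-X\cdot U+\tfrac12(\tau-D-2)\big)H\big\rangle\simeq0 .
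\label{id4}
\end{equation}

Now let $H$ have twist $\tau$, with $\partial^2H=0$ and $(U\cdot Q-X\cdot\partial)H=\kappa H$. Equation \eqref{id3} becomes
\begin{equation}
\vev{\Ud H}\simeq-\kappa\vev H .
\label{lemA}
\end{equation}
Apply \eqref{id4} to $\Ud H$, and \eqref{id3} to $X\cdot U\,H$:
\begin{align*}
\vev{X^2\,\Ud H}&\simeq\vev{X\cdot U\;\Ud H}+\tfrac12(D+2-\tau)\vev{\Ud H},\\
\kappa\vev{X\cdot U\,H}&\simeq-\vev{X\cdot U\;\Ud H}-\vev{\Ud H}.
\end{align*}
Their sum is
\begin{equation}
\vev{O_\kappa H}\simeq\tfrac12(D-\tau)\vev{\Ud H},\qquad O_\kappa=X^2\,\Ud+\kappa\,X\cdot U .
\label{lemB}
\end{equation}

\subsection{The gauge variation}

The gauge parameter $E$ has the Young diagram of $\Phi$ with one box removed from the first row. It has degree $s-1$ in $U$ and, in the fermion model, degree $m-1$ in $\Theta$. It obeys \eqref{onshell} with $\Delta$ replaced by $\Delta+1$, and with the Young condition written as $\iota_UE=0$ in place of $\hat QE=0$ \cite{Metsaev,AG}. So it has $\tau=D$ and $\kappa=D-2+2s$.

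The symmetrised covariant derivative of $E$, continued off the hyperboloid with degree $-\Delta$, is
\[
(-X^2)^{1-\kappa/2}\;\Ud\big[(-X^2)^{\kappa/2}E\big]=-O_\kappa E .
\]
In the scalar model $\delta\Phi=-O_\kappa E$. Since $\tau=D$, equation \eqref{lemB} gives $\vev{\delta\Phi}\simeq0$ at once.

In the fermion model $\delta\Phi=-\hat QO_\kappa E$, where $\hat Q$ moves one index into the column. Commuting $\hat Q$ and $\hd$ to the right, we find
\begin{equation}
-\delta F=O_\kappa\hd\hat QE+2\hat X\,\Ud\,\hat QE+\kappa\,\hat U\hat QE+(2-\kappa)\hat X\hd E .
\label{deltaF}
\end{equation}
For an axial partner the extra matrix can be absorbed into $\slashed F_2$, which still obeys \eqref{dirac}.

Put $r=n+m-1$. We use the relations
\[
\{\iota_U,\hat Q\}=U\cdot Q+\Theta\cdot\partial_\Theta,\qquad
\{\iota_X,\hd\}=X\cdot\partial+\Theta\cdot\partial_\Theta,\qquad
[\iota_X,\Ud]=-\iota_U .
\]
With the conditions on $E$ they give
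\begin{equation}
\begin{gathered}
\iota_U\hat QE=rE,\qquad\iota_X\hat QE=\iota_\partial\hat QE=0,\qquad\iota_X\,\Ud\,\hat QE=-rE,\\
\iota_X\hd E=(r-\kappa)E,\qquad\iota_U\hd E=\Ud E,\qquad\iota_\partial\hd E=0 .
\end{gathered}
\label{alg}
\end{equation}
In the language of forms, the identities \eqref{id2} read
\begin{equation}
\vev{\hat UH}\simeq\vev{\iota_UH},\qquad
\vev{\hat XH}\simeq\big\langle\big(\iota_U-\iota_X+\tfrac12\hd+\tfrac12\iota_\partial\big)H\big\rangle .
\label{id2forms}
\end{equation}

The form $\hd\hat QE$ is harmonic, has twist $D+2$, and has the same $\kappa$ as $E$. So \eqref{lemB} evaluates the first term of \eqref{deltaF}. Equations \eqref{id2forms}, \eqref{alg} and \eqref{lemA} evaluate the other three:
\begin{align*}
\vev{O_\kappa\hd\hat QE}&\simeq-\vev{\Ud\,\hd\hat QE},\\
2\vev{\hat X\,\Ud\,\hat QE}&\simeq\vev{\Ud\,\hd\hat QE}+2r(1-\kappa)\vev E,\\
\kappa\vev{\hat U\hat QE}&\simeq\kappa r\vev E,\\
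(2-\kappa)\vev{\hat X\hd E}&\simeq-(2-\kappa)\,r\vev E .
\end{align*}
The right-hand sides add up to zero. Thus
\begin{equation}
\boxed{\;\vev{\delta\slashed F_1\,\slashed F_2\,\slashed F_3}\simeq0\;}
\end{equation}
for every massless field and any two other fields. By cyclicity the same holds for each leg. The graviton is the flavour singlet with $s=2$ and $m=1$.

\subsection{Yang-Mills fields}

For the spin-one current the action has a non-linear completion that is gauge invariant off shell. Let $\cA$ be the anti-Hermitian bulk connection, with curvature $\cF=d\cA+\cA\wedge\cA$. Appendix \ref{app:YM} shows that \eqref{S2} and \eqref{S3} agree, on shell, with the quadratic and cubic terms of
\begin{equation}
S=\frac1{g^2}\int_{\rm AdS}\tr\Big(-\tfrac14\cF_{MN}\cF^{MN}+\lambda_3\,\cF_M{}^N\cF_N{}^L\cF_L{}^M\Big).
\label{YM}
\end{equation}
With $\nu=D/2-1$, the couplings are
\begin{equation}
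\begin{aligned}
\text{scalars:}\quad&\frac1{g^2}=\frac{N\,\Gamma(D/2)\Gamma(\nu)^2}{4\pi^{D/2}\Gamma(D)},&\lambda_3&=-\frac1{3(D-2)},\\
\text{fermions:}\quad&\frac1{g^2}=\frac{NN_\gamma\Gamma(D/2)^2\Gamma(\nu)}{4\pi^{D/2}\Gamma(D)},&\lambda_3&=\frac1{3(D-2)^2}.
\end{aligned}
\label{couplings}
\end{equation}
The value of $g$ is fixed once by the kinetic term and again by the cubic term. The agreement of the two values is an independent check of our normalisations. For $D=3$ and $\mathfrak{su}(2)$, the ratio of couplings in the notation of \cite{DS} is $|g'/g|=|\lambda_3|/2=1/6$, as found there.

\section{Summary and Conclusions}

All single-trace three-point functions of the free fermion vector model, in every dimension $D\ge3$, come from the one local vertex \eqref{typeB}. It has the structure of an $F^3$ term, with the Dirac trace accounting for all the Young diagrams. Its gauge invariance follows from the free equations of the adjacent legs, together with the Gamma function that the AdS integral supplies. The ERG evolution of the transverse modes is mapped to this action by \eqref{map}, for any smooth regulator. This answers, at cubic order, the question of \cite{DS} about gravity and higher spins.

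The result has limits. Gauge invariance is proved in transverse traceless gauge and on shell, and we have given a non-linear completion only for spin one. The map \eqref{map} is constructed only for transverse modes, although \eqref{match} holds for all components. The redefinition \eqref{volterra} is non-local in $z$, so the locality of the cubic vertex says nothing about higher orders. At quartic order there are known obstructions to locality \cite{ST2} and recent proposals in AdS$_4$ \cite{KN,ShSk}. Finally, we have not treated models with both scalars and fermions, whose duals contain half-integer spins.

\appendix

\section{The radial integral}
\label{app:radial}

Let $p$ be future timelike with $p^+=1$, and let $x_p$ be its boundary components. Then
\[
p\cdot X=-\frac{z^2+|x-x_p|^2-p^2}{2z}.
\]
Doing the Gaussian integral over $x$, we have
\[
\int_0^\infty d\rho\,\rho^{2w+D-1}\int_{z>\eps}dX\,e^{\rho\,p\cdot X}
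=\int_0^\infty d\rho\,\rho^{2w+D-1}\int_\eps^\infty\frac{dz}{z^{D+1}}\Big(\frac{2\pi z}\rho\Big)^{D/2}e^{-\rho z/2+\rho p^2/2z}.
\]
Substitute $\rho=z\ell^2/2$ and integrate over $z$. After restoring a general $p^+$ by scaling, the result is
\begin{equation}
\int_0^\infty d\rho\,\rho^{2w+D-1}\int_{z>\eps}dX\,e^{\rho\,p\cdot X}
=\pi^{D/2}\int_0^\infty d\ell\,\ell^{2w+D-1}\,\Gamma\Big(w,\frac{(\eps\ell p^+)^2}4\Big)\,e^{\ell^2p^2/4}.
\label{radial2}
\end{equation}
For $\eps=0$ this is a standard formula \cite{Pen}. It may be differentiated with respect to $p$.

To apply it in section \ref{sec:cubic}, take $y-y'$ and $y'$ as independent variables. The operator $\cD$ keeps its form, so each $\cD_i$ contains exactly one derivative with respect to $q_i$. Under $t_i\to\rho t_i$, every term then has weight $\rho^{6\delta+2\sum n_i}=\rho^{2w+D}$, apart from the factor $e^{\rho p\cdot X}$ and its derivatives with respect to $p$. The integral over the common scale of the $t_i$ is therefore \eqref{radial2} or a derivative of it. This is \eqref{radial}.

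The integrals may be interchanged. For $z>\eps$, the factors $t_iP_i\cdot X$ and $t_iZ_i\cdot X$ produced by the derivatives are bounded by a constant times $|p\cdot X|$. The remaining integral $\int_{z>\eps}dX\,|p\cdot X|^{-2w-D}$ is bounded uniformly on the simplex $\sum t_i=1$.

\section{Transverse sources and the kinetic term}
\label{app:kin}

For a divergence-free source, total derivatives along any polarisation drop out. Apply \eqref{vander} to $f_1=(-2y'\cdot X)^{-2\delta-n}$ and $f_2=(y\cdot U)^n$, whose weights are $2\delta+n$ and $-n$. Up to such derivatives,
\begin{equation}
K=\frac{\Gamma(2\delta+n)}{4\pi^{D/2}}\,\frac{(Z\cdot U)^n}{(-2P\cdot X)^{2\delta+n}} .
\end{equation}
For scalars, $2\delta+n=\Delta$. For fermions, $2\delta+n=\Delta+1$ and $\Omega$ is constant along $e$. So $2\Omega K$ is the curl of
\[
\frac{\Gamma(\Delta)}{4\pi^{D/2}}\,\frac{\hat Z\hat Z(\eta_2)\cdots\hat Z(\eta_m)\,(Z\cdot U)^n}{(-2P\cdot X)^{\Delta}} .
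\]
Let $\xi$ be the separation in $x$ between the bulk point and the source. Then $-2P\cdot X=(z^2+\xi^2)/z$. Also $Z\cdot U=e\cdot u+(e\cdot\xi)U^+$, where $u^\mu=U^\mu-x^\mu U^+$ are the frame components. The terms with $e\cdot\xi$ are again total derivatives, and the same holds for $\Theta$. The Fourier transform of $\Gamma(\Delta)z^\Delta(z^2+\xi^2)^{-\Delta}/4\pi^{D/2}$ is $z^{D-\Delta}h$. This proves \eqref{h}.

Next we compute the two-point function, up to polynomials in $p$. Let $I_\nu(p)=\Gamma(-\nu)p^{2\nu}$, with the finite part taken when $\nu$ is an integer. Use Schwinger parameters $\ell x$ and $\ell(1-x)$, and let $l$ be the shifted loop momentum.

The factors $(ie_1\cdot l)^n(ie_2\cdot l)^n$ give $(-1)^nn!\,(e_1\cdot e_2/2\ell)^n$. For fermions they cannot contract with the numerators, because $\slashed e\omega=\omega\slashed e=0$. The numerators contribute
\[
-\varsigma\tr(\omega_1\omega_2)\Big[\frac{D-2m}{2\ell}-x(1-x)p^2\Big].
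\]
On integrating over $\ell$, the bracket produces the factor $D/2-m+\nu=\Delta-m$. In both models, therefore,
\begin{equation}
W^{(2)}=-\frac N2\,\frac{(-1)^nn!}{2^n(4\pi)^{D/2}}\,\frac{\Gamma(\nu+1)^2}{\Gamma(2\nu+2)}\int_pI_\nu(p)\,(A,A)\times
\begin{cases}1&\text{(scalar)},\\ \Delta-m&\text{(fermion)}.\end{cases}
\label{W2}
\end{equation}
Different fields do not mix.

In the bulk, $S_2[hA]=-\frac c2\int_pz^{1-2\nu}hh'\,(A,A)$, evaluated at $z=\eps$. For $\nu>0$, the expansion of $K_\nu$ gives
\[
z^{1-2\nu}hh'=\text{polynomial in }p^2+\tfrac18\,4^{-\nu}\,\Gamma(\nu+1)I_\nu(p)+o(1).
\]
With the value \eqref{c} of $c$, this agrees with \eqref{W2}. So the quadratic part of $B_\eps$ is a contact term.

\section{The spin-one vertex}
\label{app:YM}

On shell, $\nabla\cdot\Phi=0$ and $\nabla^2\Phi=-D\Phi$. The curvature of AdS is given by $[\nabla_M,\nabla_N]\Phi_L=g_{LN}\Phi_M-g_{LM}\Phi_N$. Put $\mathsf m_{MN}=\nabla_M\Phi_N$ and $f=\mathsf m-\mathsf m^T$, where $T$ transposes the spacetime indices only. Define
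\[
v_1=\int\tr\Phi_M\Phi_N\nabla^M\Phi^N=-\int\tr\Phi_M\Phi_N\nabla^N\Phi^M,\qquad v_3=\int\tr f^3 .
\]
In matrix products such as $f^3$, the trace includes the spacetime indices. For $\cA=\Phi$, the cubic part of \eqref{YM} is $g^{-2}(\lambda_3v_3-2v_1)$.

Tangency and homogeneity give $\partial_A\Phi_B=\mathsf m_{AB}+\Phi_AX_B+(D-1)X_A\Phi_B$. Since $w=D$, it follows that
\begin{equation}
\Gamma(D)\vev{\Phi\Phi\Phi}=\int\tr\mathsf m^3+3(D-1)v_1,\qquad
\Gamma(D)\vev{\slashed F\slashed F\slashed F}=2N_\gamma\big[v_3-6(D-2)^2v_1\big].
\label{spin1}
\end{equation}

It remains to express $\int\tr\mathsf m^3$ through $v_1$ and $v_3$. In the mixed terms of $f^3$, two derivatives are contracted with each other. Integrating by parts and using $\nabla^2\mathsf m=-2D\mathsf m-2\mathsf m^T$, we find
\[
\int\tr\mathsf m\,\mathsf m\,\mathsf m^T=-v_1,\qquad\int\tr\mathsf m\,\mathsf m^T\mathsf m^T=v_1 .
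\]
Three successive integrations by parts give
\begin{align*}
\int\tr(\mathsf m^T)^3&=(D+1)v_1-\int\tr\Phi^L\,\nabla_N\Phi^M\,\nabla_L\nabla_M\Phi^N\\
&=Dv_1+\int\tr\Phi^L\,\nabla_N\nabla_L\Phi^M\,\nabla_M\Phi^N=-\int\tr\mathsf m^3 .
\end{align*}
Hence $v_3=2\int\tr\mathsf m^3+6v_1$. The first expression in \eqref{spin1} is then $\frac12v_3+3(D-2)v_1$.

A boundary connection couples with $A=-2\cA$ for scalars and with $A=\cA$ for fermions. Since $h\to\Gamma(\nu)/4$ at the boundary, $\Phi=-\frac12\Gamma(\nu)\cA$ and $\Phi=\frac14\Gamma(\nu)\cA$ respectively. Substituting in \eqref{S2} gives the values of $g$ in \eqref{couplings}. Substituting in \eqref{S3} and using \eqref{spin1} gives $g^{-2}(\lambda_3v_3-2v_1)$, with the same $g$ and the stated $\lambda_3$.

\end{document}
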